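# Summation to the least term and Berry smoothing for arbitrary analytic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin and Kruskal justified summation to the least term, and Berry's error-function smoothing, for nonresonant analytic systems of rank one. We treat every divergent formal power series solution of every analytic system, of any rank and with any linear part. Away from finitely many directions, the truncation error is bounded by a constant times the largest of a fixed number of first omitted terms, uniformly in the variable and in the order of truncation. Near the remaining directions we prove a uniform error-function law. On the Stokes rays themselves, the Costin–Kruskal estimate survives all resonances of an invertible diagonalizable linear part in rank one. In general the balanced weight 1/2 must be changed, and for some equations no solution is within a constant multiple of the least term.

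## 1. Introduction and results

### Previous results

Costin and Kruskal [CK] consider $y'=F(1/x,y)$, where the eigenvalues of $\Lambda=-F_y(0,0)$ are nonzero and nonresonant. Nonresonance means that the eigenvalues in any open half-plane are $\mathbb Z$-independent and that the associated Stokes directions are distinct. They prove that on every ray the balanced Borel sum differs from the optimally truncated series by $O(\text{least term})$. They also prove Berry's smoothing law [Be]. They suggest that smoothing persists in many resonant cases, and treat one such equation heuristically.

Finer, hyperasymptotic, expansions are known for particular classes. These include linear equations with distinct characteristic values [OO, MW, O1], and a Riccati equation and Painlevé I [O2]. The recent smoothing theorems [Ne, HKNO] concern hyperterminants, which arise from power-type Borel singularities. Trinh and Chapman [TC] formally derived a shifted error-function transition in a problem with coalescing singularities.

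For arbitrary analytic systems, the best results I know are multisummability [Br, RS] and the accompanying Gevrey bounds $CK^N\Gamma(N/k)|x|^{-N}$ for the remainder. These give exponential accuracy, but do not compare the error with the terms of the series.

### Setting

Let $F$ be holomorphic near $0\in\mathbb C^{1+\nu}$ and let $\ell\ge0$ be an integer. Let $\hat y\in x^{-1}\mathbb C^\nu[[x^{-1}]]$ be a formal solution of
$$y'=x^\ell F(1/x,y).\tag{1}$$
Let $G$ be any scalar or vector holomorphic germ with $G(0,0)=0$, and put
$$\hat\varphi=G(1/x,\hat y)=\sum_{n\ge1}a_nx^{-n},\qquad S_N(x)=\sum_{n<N}a_nx^{-n}.$$
**The only assumption is that $\hat\varphi$ diverges.**

The main case is $\hat\varphi=\hat y$. The setting also covers each single component of $\hat y$ and, up to its constant term, every divergent differentially algebraic series (§9).

Let $y_\theta^\pm$ be the multisums of $\hat y$ in the directions $\theta\pm0$ (see §2). They solve (1), and they coincide unless $\theta$ lies in a finite set $\Sigma$ of directions modulo $2\pi$. Put $\varphi^\pm_\theta=G(1/x,y_\theta^\pm)$.

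### New results

**Theorem A (the first omitted terms bound the error).** There are a set $\mathcal D\subset\Sigma$ and an integer $L$ with the following property. For every $\varepsilon>0$ there are $C,R_1$ such that
$$|\varphi^\pm_{\arg x}(x)-S_N(x)|\le C\max_{N\le n<N+L}|a_nx^{-n}|$$
for all $N\ge1$ and all $|x|\ge R_1$ with $\operatorname{dist}(\arg x,\mathcal D)\ge\varepsilon$.

Minimizing over $N$ gives summation to the least term. A block of terms is needed because single coefficients can vanish.

To state the other results we need the form of the Stokes jumps $\Delta_d=\varphi_d^--\varphi_d^+$, for $d\in\Sigma\subset[0,2\pi)$.

**Proposition 1.** There are a rational $k>0$ and numbers $0<A<A'$ such that, in a sector around each $d\in\Sigma$,
$$\Delta_d=\sum_{q\in\mathcal Q_d}u_q+O(e^{-A'|x|^k}),\qquad u_q=e^{-q}g_q.\tag{2}$$
The sets $\mathcal Q_d$ are finite and not all empty. Each $q\in\mathcal Q_d$ is a finite sum of rational powers of $x$, with
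$$q(re^{id})=\sum_{0<\kappa\le k}c_\kappa r^\kappa,\qquad c_k=A.$$
Each $g_q$ is holomorphic and has a nonzero asymptotic expansion in monomials $x^\alpha(\log x)^l$. Here $l$ is bounded, and $\alpha$ lies in finitely many descending progressions with rational step.

We call the pairs $(d,q)$ *modes*, and usually write just $q$. The set in Theorem A is $\mathcal D=\{d:\mathcal Q_d\ne\emptyset\}$.

For large real $n$, put $\rho_n=(n/kA)^{1/k}$. Let $t_q(n)\sim e^{id}\rho_n$ solve $tq'(t)=n$, and put
$$W_q(n)=n\log t_q(n)-q(t_q(n)).$$
A mode $q$ is *leading* if $\operatorname{Re}(W_q-W_{\tilde q})$ is bounded below for every mode $\tilde q$, in every direction.

**Theorem B (size of the terms).** There are $\beta\in\mathbb R$, an integer $m\ge0$, and a finite real combination $P(n)$ of powers of $n$ with exponents in $\mathbb Q\cap(0,1)$, such that
$$E(n)=\Big(\frac n{ekA}\Big)^{n/k}e^{P(n)}n^\beta(\log n)^m$$
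satisfies $0<\limsup|a_n|/E(n)<\infty$.

We therefore define the *least term* at $|x|=r$ as $T(r)=\min_{n\ge2}E(n)r^{-n}$, the minimum being over integers. Let $N(r)$ be a minimizer.

**Theorem C (Berry smoothing always holds).** There is $\delta_0>0$ such that, for $d\in\mathcal D$ and $N\to\infty$, uniformly in $|\log(xe^{-id}/\rho_N)|\le\delta_0$,
$$\varphi_d^-(x)-S_N(x)=\sum_{q\in\mathcal Q_d}\frac{1+\operatorname{erf}\sigma_q}{2}\,u_q(x)+O\big(E(N)|x|^{-N}\big).\tag{3}$$
Here, with $t=t_q(N)$,
$$\sigma_q^2=q(t)-q(x)+N\log(x/t),$$
and the branch is the holomorphic one close to $-i\sqrt{kN/2}\,\log(x/t)$.

Suppose that $q$ is leading, and let $re^{i\theta_q(r)}$ be the point of modulus $r$ on the curve $n\mapsto t_q(n)$. If $\Omega\in\mathbb R$ is fixed, $|x|=r\to\infty$, $N=N(r)+O(1)$ and
$$\arg x=\theta_q(r)+\frac{\Omega}{k\sqrt{Ar^k}},$$
then $\sigma_q\to\Omega/\sqrt2$.

Thus the transition is centred on the curve $xq'(x)>0$, which need not be the Stokes ray.

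**Theorem D (on a Stokes ray).** Let $d\in\mathcal D$, $x=re^{id}$, $r\to\infty$ and $N=N(r)+O(1)$.

(a) There are constants $w_q$ and $0\le\gamma<k/2$ such that $\varphi_*=\varphi_d^--\sum_{q\in\mathcal Q_d}w_qu_q$ satisfies
$$\varphi_*(x)-S_N(x)=O(r^\gamma T(r)).$$

(b) One can take $\gamma=0$ if each leading $q\in\mathcal Q_d$ is of one of the following two types.

- $q(re^{id})$ is real. Then $w_q=\frac12$.
- $q(re^{id})=Ar^k+cr^{k/2}$. Then $w_q=\frac12+\frac12\operatorname{erf}\big(\operatorname{Im}c/\sqrt{8A}\big)$.

(c) If $\hat\varphi=\hat y$, the same estimates hold with $\varphi_*$ replaced by a true solution of (1) on the ray.

(d) Let $0<\kappa<k$ be integers and $q=x^k+e^ix^\kappa$. The equation $y'+q'y=1/x$ has a ray $d\in\mathcal D$ with the following properties. If $\kappa\ne k/2$, every solution eventually has error at least a positive constant times $r^{\min(\kappa,k-\kappa)}T(r)$. If $\kappa=k/2$, one solution has error $O(T(r))$, but the balanced sum $\frac12(y_d^++y_d^-)$ has error $\asymp r^{k/2}T(r)$.

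Taking $k=2\kappa+1$ in (d) shows that the constant $1/2$ in the bound $\gamma<k/2$ cannot be lowered.

**Corollary E (rank one with resonances).** Let $\ell=0$ and $\hat\varphi=\hat y$, and let $\Lambda=-F_y(0,0)$ be invertible. Let $N=N(r)+O(1)$.

(i) Suppose each eigenvalue of $\Lambda$ is semisimple or has algebraic multiplicity two. Then on every ray some solution satisfies $y-S_N=O(T(r))$.

(ii) If $\Lambda$ is diagonalizable, then $|a_n|\asymp E(n)$ and $N(r)=Ar+O(1)$. On every ray $\arg x=\theta$,
$$\tfrac12(y_\theta^++y_\theta^-)-S_N=O(|a_N|r^{-N}).$$

Under the hypotheses of [CK], their balanced sum differs from this average by an amount exponentially smaller than $T(r)$. So (ii) is their least-term estimate for $\hat y$, now allowing repeated eigenvalues and arbitrary integer relations between eigenvalues.

Outside case (ii), the estimates on Stokes rays refer to the envelope $E$ of Theorem B, and not to individual coefficients.

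## 2. The Stokes jumps

We use three classical results.

**Multisummability** ([Br, RS], in the formulation of [MR]). Let $\mathcal A$ be the sheaf, on the real line of directions, of holomorphic germs at infinity that have an asymptotic power series in $1/x$. Let $\mathcal A_\kappa$ consist of the germs that are $O(e^{-c|x|^\kappa})$ for some $c>0$, and put $\mathcal A_\infty=0$.

There are levels $0<k_1<\dots<k_p<k_{p+1}=\infty$ and a finite set $\Sigma$ modulo $2\pi$ with the following properties. Componentwise, $\hat y$ defines a global section $f_0$ of $\mathcal A/\mathcal A_{k_1}$. For $\theta\notin\Sigma$ and $1\le j\le p$ there are unique sections $f_j$ of $\mathcal A/\mathcal A_{k_{j+1}}$ over $[\theta-\frac\pi{2k_j},\theta+\frac\pi{2k_j}]$ with $f_j\equiv f_{j-1}\bmod\mathcal A_{k_j}$. These sections glue as $\theta$ ranges over an interval avoiding $\Sigma$. The multisum $y_\theta=f_p$ solves (1) and is asymptotic to $\hat y$.

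**The Hukuhara–Turrittin theorem** [Wa, §19]. Let the holomorphic matrix $M(x)$ have an asymptotic Laurent expansion in a sector around $d$. In a smaller sector around $d$, the system $U'=MU$ has a fundamental matrix $\Psi(x)\operatorname{diag}(e^{-q_j(x)})$. The $q_j$ are polynomials without constant term in a root of $x$. The matrix $\Psi$ has an expansion of the type described for $g_q$, and $\Psi^{\pm1}$ grow at most polynomially.

**The Phragmén–Lindelöf theorem on indicators** [Ti, §5.7]. Let $U$ be bounded and holomorphic in an open sector. Then
$$h(\theta)=\limsup_{r\to\infty}r^{-\kappa}\log|U(re^{i\theta})|$$
is either identically $-\infty$, or finite and trigonometrically convex. In the second case, on $|\theta-d|<\pi/2\kappa$, the quotient $h(\theta)/\cos\kappa(\theta-d)$ is a convex function of $\tan\kappa(\theta-d)$.

### Proof of Proposition 1

*Step 1: a linear equation for the jump.* On the Noetherian ring $\mathbb C\{z,y,\tilde y\}[1/z]$ consider the derivation
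$$\mathcal X=-z^2\partial_z+z^{-\ell}\big(F(z,y)\cdot\partial_y+F(z,\tilde y)\cdot\partial_{\tilde y}\big).$$
Put $D_j=\mathcal X^j(G(z,y)-G(z,\tilde y))$. The ideals generated by the components of $D_0,\dots,D_j$ stabilize. Hence $D_\mu=\sum_{j<\mu}C_jD_j$ for some $\mu\ge1$ and some matrices $C_j$ over the ring.

Substitute $(z,y,\tilde y)=(1/x,y_d^-,y_d^+)$. Then $D_j$ becomes $\Delta_d^{(j)}$. So $U=(\Delta_d,\dots,\Delta_d^{(\mu-1)})$ solves a companion system $U'=MU$, where $M$ has an asymptotic Laurent expansion near $d$. When $\hat\varphi=\hat y$, we take $\mu=1$ and
$$M=x^\ell\int_0^1F_y(1/x,y_d^++s\Delta_d)\,ds.\tag{4}$$

Suppose $\Delta_d\ne0$. Grouping equal exponents in the fundamental matrix writes $U$ as a sum of nonzero solutions $e^{-q}\mathbf g_q$ with distinct $q$. Since $\Psi^{\pm1}$ grow polynomially,
$$\log|U|=\max_q(-\operatorname{Re}q)+O(\log|x|).\tag{5}$$
Each of these solutions has the form $(u_q,u_q',\dots)$, with $u_q=e^{-q}g_q$. If $g_q$ had zero expansion, so would $\mathbf g_q$, which contradicts the bound on $\Psi^{-1}$.

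*Step 2: the largest exponentials decay maximally along $d$.* We have $U\in\mathcal A_{k_1}$. By (5), each $q$ that occurs has degree at least $k_1$, and its leading monomial has nonnegative real part on all rays near $d$. That real part is therefore positive on the ray $d$.

Let $\kappa$ be the least degree that occurs. Write $\lambda_qx^\kappa$ for the leading monomials of this degree. Near $d$, the indicator of $U$ of order $\kappa$ is
$$h(\theta)=\max_{\deg q=\kappa}\big(-\operatorname{Re}\lambda_qe^{i\kappa\theta}\big)<0.$$

Choose $j$ with $k_j\le\kappa<k_{j+1}$. Apply $G$ to the sections $f_j$ for the directions $d\pm0$, subtract, and differentiate. This extends $U$, modulo $\mathcal A_{k_{j+1}}$, to the whole arc $|\theta-d|<\pi/2\kappa$.

The local representatives of this extension are bounded, and their indicators of order $\kappa$ agree on overlaps. So $h$ extends to the arc, with $h\le0$. It is finite near $d$, and by connectedness it is finite and trigonometrically convex on the whole arc. A convex function on $\mathbb R$ that is bounded above is constant. Hence
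$$h(\theta)=-A_d\cos\kappa(\theta-d),\qquad A_d>0.$$

It follows that $\operatorname{Re}\lambda_qe^{i\kappa d}\ge A_d$, with equality for some $q$. When equality holds, comparison of derivatives at $\theta=d$ gives $\lambda_qe^{i\kappa d}=A_d$.

*Step 3: conclusion.* Some $\Delta_d$ is nonzero. Otherwise the sums would glue to a function holomorphic at infinity, and $\hat\varphi$ would converge. Let $(k,A)$ be the lexicographically least of the pairs $(\kappa,A_d)$. Let $\mathcal Q_d$ consist of the exponents occurring in $\Delta_d$ with $q(re^{id})\sim Ar^k$. In narrow enough sectors all other terms are $O(e^{-A'|x|^k})$ for some $A'>A$. ∎

## 3. Integral formulas and saddle points

### The Cauchy–Heine formula

This is a standard tool for late terms and remainders; see [OO, BIS]. Fix a small $\delta$ with $3k\delta<\pi/2$, and a large $R$. We require that the sectors $V_d=\{|\arg x-d|\le3\delta,\ |x|\ge R\}$ be disjoint and that (2) hold on them.

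In each $V_d$ choose a radial cut at one of the angles $d$, $d\pm2\delta$. Between consecutive cuts, let $\Phi$ be the corresponding sum $\varphi_\theta$. With the cuts oriented outwards, define
$$\mathcal L_n[h]=\frac1{2\pi i}\sum_d\int_{\rm cut}\Delta_d(t)t^{n-1}h(t)\,dt+\frac1{2\pi i}\oint_{|t|=R}\Phi(t)t^{n-1}h(t)\,dt.$$
Cauchy's formula gives $\Phi(x)=\mathcal L_1[1/(x-t)]$. Expanding the kernel and using uniqueness of asymptotic expansions, we get
$$a_{n+j}=\mathcal L_n[t^j],\qquad \Phi(x)-S_N(x)=x^{-N}\mathcal L_N\Big[\frac1{1-t/x}\Big].\tag{6}$$

Put $I_{q,n}[h]=\frac1{2\pi i}\int_{\rm cut}u_q(t)t^{n-1}h(t)\,dt$. If $h$ satisfies a fixed polynomial bound on the contours, then (2) and Stirling's formula give
$$\mathcal L_n[h]=\sum_qI_{q,n}[h]+O\big(e^{-cn}(n/ekA)^{n/k}\big)\tag{7}$$
for some $c>0$.

### The saddles

Below, a *Puiseux series* is a Laurent series in a root of $1/n$, with finitely many positive powers of $n$.

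Write $t_q(n)=e^{id}\rho_ne^{v_q(n)}$. The saddle equation becomes
$$e^{kv}+\sum_{\kappa<k}\frac{\kappa c_\kappa}{kA}\rho_n^{\kappa-k}e^{\kappa v}=1.$$
By the implicit function theorem, $v_q$ is a convergent Puiseux series tending to $0$. Fix $\eta\in(0,\frac12]$ with $v_q=O(n^{-\eta})$ for all modes. We have $W_q'=\log t_q$ and
$$W_q(n)=n\big(\log\rho_n-\tfrac1k+id\big)+p_q(n)+(\text{a bounded convergent Puiseux series}),\tag{8}$$
where $p_q$ is a finite sum of powers with exponents in $(0,1)$.

*For fixed $d$, distinct modes have distinct $p_q$.* To see this, put $q_\lambda=q+\lambda(\tilde q-q)$. The saddle equation gives $\partial_\lambda W_{q_\lambda}=-(\tilde q-q)(t_{q_\lambda})$. Integrating over $\lambda\in[0,1]$ gives $W_{\tilde q}-W_q\sim-(\tilde q-q)(e^{id}\rho_n)$, which is unbounded.

Substitute $t=t_qe^s$. Then $e^{-q(t)}t^n=e^{W_q(n)-n\psi_n(s)}$, where
$$\psi_n(s)=\sum_\kappa\epsilon_\kappa(n)\,(e^{\kappa s}-1-\kappa s),\qquad\epsilon_\kappa=c_\kappa\rho_n^\kappa e^{\kappa v_q}/n.$$
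The $\epsilon_\kappa$ are convergent Puiseux series, with $\epsilon_k\to1/k$ and $\epsilon_\kappa\to0$ for $\kappa<k$. For real $s$ we have $0\le e^{\kappa s}-1-\kappa s\le e^{ks}-1-ks$. Hence, for large $n$,
$$\operatorname{Re}\psi_n(s)\ge c\min(s^2,|s|)\qquad(s\in\mathbb R).\tag{9}$$

The expansion of $g_q$ begins
$$g_q(x)=x^{b_q}(\log x)^{m_q}\Big(\sum_\tau g_{q,\tau}x^{i\tau}+o(1)\Big).\tag{10}$$
Here $b_q$ is real, $\tau$ runs over a finite nonempty set of reals, and $g_{q,\tau}\ne0$. Put
$$E_q(n)=e^{\operatorname{Re}W_q(n)}n^{b_q/k-1/2}(\log n)^{m_q}.$$

We now define $E$. Let $P$ be the eventually largest of the $\operatorname{Re}p_q$, so that $q$ is leading exactly when $\operatorname{Re}p_q=P$. Let $(\beta,m)$ be the lexicographic maximum of $(b_q/k-\frac12,m_q)$ over the leading modes. Then $E_q=O(E)$ for all modes. For non-leading modes, $E_q/E$ decays faster than every power of $n$. The error in (7) is exponentially small compared with $E(n)$.

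To estimate $I_{q,n}[h]$, rotate the cut onto the ray through $t_q$. This adds an arc of $|t|=R$, which contributes $O(R^n)$ when $h$ is bounded there. On the new ray,
$$|g_q(t_qe^s)|\le Cn^{b_q/k}(\log n)^{m_q}e^{C|s|}.$$
Suppose $h$ is holomorphic, with a fixed polynomial bound, between the two rays. Then (9) gives
$$|h(t_qe^s)|\le C(n^{-\eta}+|s|)^Je^{C|s|}\quad\Longrightarrow\quad I_{q,n}[h]=O(n^{-\eta J}E_q(n)).\tag{11}$$

## 4. The late terms

For $h=1$, only a fixed neighbourhood of $s=0$ matters, by (9). There we insert the expansion of $g_q$ and apply Laplace's method. The phase depends holomorphically on $\epsilon=(\epsilon_\kappa)$ and has a nondegenerate critical point at $0$, with $\psi_n''(0)\to k$. So Laplace's expansion is uniform, and its coefficients are holomorphic in $\epsilon$.

It follows that $e^{-W_q}I_{q,n}[1]$ has a complete asymptotic expansion, which is a finite sum of terms $n^\alpha(\log n)^l$ times formal Puiseux series. To leading order,
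$$I_{q,n}[1]=\frac{e^{W_q(n)}g_q(t_q(n))}{i\sqrt{2\pi kn}}+o(E_q(n)).$$

### Proof of Theorem B

By (6), (7), (8) and (10),
$$\frac{a_n}{E(n)}=\sum_{q,\tau}C_{q,\tau}\,g_{q,\tau}\,e^{if_{q,\tau}(n)}+o(1),\qquad f_{q,\tau}(n)=dn+\operatorname{Im}p_q(n)+\frac\tau k\log n.\tag{12}$$
The sum is over the modes with $E_q\asymp E$, and the $C_{q,\tau}$ are nonzero scalars. In particular $a_n=O(E(n))$.

The phases $f_{q,\tau}$ are distinct, because $q\mapsto p_q$ is injective for fixed $d$ and these modes all have $\operatorname{Re}p_q=P$. Let $f$ be the difference of two of the phases. Then $D(n)=e^{i(f(n+1)-f(n))}-1$ is a convergent Puiseux series with $|D(n)|\ge c/n$ for large $n$. So $1/(nD(n))$ is a bounded convergent Puiseux series, and therefore has bounded variation. Since
$$\frac{e^{if(n)}}n=\frac{e^{if(n+1)}-e^{if(n)}}{nD(n)},$$
Abel summation shows that $\sum e^{if(n)}/n$ has bounded partial sums. In the Euclidean norm we get
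$$\frac1{\log X}\sum_{2\le n\le X}\frac1n\frac{|a_n|^2}{E(n)^2}\longrightarrow\sum_{q,\tau}|C_{q,\tau}g_{q,\tau}|^2>0.\qquad∎$$

The sum in (12) can be small on long stretches of $n$. Theorem A needs a lower bound that holds in every block of bounded length.

**Lemma 2.** There are $L_0,K,N_0$ such that
$$\max_{0\le j<L_0}|a_{n+j}|\rho_n^{-j}\ge n^{-K}E(n)\qquad(n\ge N_0).$$

*Proof.* Put $Z(n)=(n/ekA)^{n/k}e^{P(n)}$. For fixed $j$ we have $Z(n+j)\asymp\rho_n^jZ(n)$. By the complete expansion above and Theorem B, some component $b_n$ of $a_n/Z(n)$ has a nonzero expansion
$$b_n\sim\sum_{j=1}^I\chi_j(n)\sum_{l=0}^{l_j}f_{jl}(n)(\log n)^l,\qquad\chi_j(n)=e^{i\Theta_j(n)}n^{\alpha_j}.$$
The $f_{jl}$ are formal Puiseux series, with $f_j:=f_{jl_j}\neq0$. Each $\Theta_j$ is $d_jn$, with $d_j\in[0,2\pi)$, plus a finite real combination of rational powers with exponents in $(0,1)$. We group the terms so that the pairs $(\Theta_j,\alpha_j\bmod\mathbb Q)$ are distinct.

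It suffices to show that every sequence with such an expansion eventually satisfies $\max_{j<L'}|b_{n+j}|\ge n^{-K'}$ for some $L',K'$. We use induction on $\sum_j(1+l_j)$. If this number is $1$, then $|b_n|$ is comparable to a power of $n$.

Otherwise consider the formal Puiseux series
$$\varrho_j=\frac{(\chi_jf_j)(n+1)}{(\chi_jf_j)(n)}=\exp\Big(i\Theta_j'(n)+\frac{\alpha_j+\deg f_j}n+o(1/n)\Big).$$
They are pairwise distinct, since $\deg f_j\in\mathbb Q$. By Borel's lemma, choose a sequence $\varrho(n)$ with expansion $\varrho_1$. It is bounded. Put
$$b_n'=b_{n+1}-\varrho(n)b_n.$$
This sequence has an expansion of the same type. No logarithmic degree increases, and the term $\chi_1(\log n)^{l_1}$ disappears. We check that the new expansion is nonzero.

- If $I\ge2$, the coefficient of $\chi_2(\log n)^{l_2}$ is $(\varrho_2-\varrho_1)f_2\ne0$.
- If $I=1$, then $l=l_1\ge1$. Put $h=f_{1,l-1}/f_1$. The coefficient of $\chi_1(\log n)^{l-1}$ is
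$$\varrho_1f_1\cdot\big(l\log(1+1/n)+h(n+1)-h(n)\big).$$
This is nonzero, because for a Puiseux series $h$ the difference $h(n+1)-h(n)$ cannot have leading term $-l/n$.

So the induction hypothesis applies to $b'$. Since $|b_n'|\le C(|b_n|+|b_{n+1}|)$, the claim follows for $b$. ∎

## 5. Proof of Theorem A

Choose an integer $J$ with $\eta J\ge K$ and $L_1:=J|\mathcal D|\ge L_0$. Put
$$\Pi(\tau)=\prod_{d\in\mathcal D}(\tau-e^{id})^J.$$

Let $|x|\ge2R$ and $\operatorname{dist}(\arg x,\mathcal D)\ge\varepsilon$. We may assume $\varepsilon<\delta$. Put each cut at the angle $d$, with one exception. If $\arg x$ is within $\delta$ of some $d\in\Sigma\setminus\mathcal D$, put that cut at $d\pm2\delta$, on the side that makes $\Phi(x)$ the sum we want. Then $1/(1-t/x)$ is uniformly bounded on all contours.

Write $\rho=\rho_N$, $X=x/\rho$ and $\tau=t/\rho$. We use the identity
$$\frac1{1-t/x}=H(\tau)+\frac1{\Pi(X)}\,\frac{\Pi(\tau)}{1-t/x},\qquad H(\tau)=\frac X{\Pi(X)}\,\frac{\Pi(X)-\Pi(\tau)}{X-\tau}.$$
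Here $H=\sum_{j<L_1}H_j\tau^j$ is a polynomial. The condition on $\arg x$ gives $|\Pi(X)|\ge c(1+|X|)^{L_1}$. Hence $|H_j|\le C(1+|X|)^{-j}$. By (6),
$$x^N(\Phi(x)-S_N(x))=\sum_{j<L_1}H_j\rho^{-j}a_{N+j}+\frac{\mathcal L_N[h]}{\Pi(X)},\qquad h(t)=\frac{\Pi(t/\rho)}{1-t/x}.$$

For $N\ge N_1(\varepsilon)$, each saddle $t_q(N)$ has argument within $\varepsilon/2$ of its direction $d$. The polynomial $\Pi$ vanishes to order $J$ at $e^{id}$, and $v_q=O(N^{-\eta})$. So $h$ satisfies the hypothesis of (11), uniformly in $x$. With (7) this gives
$$|\mathcal L_N[h]|\le CN^{-K}E(N).$$
After enlarging $C$, this also holds for the finitely many $N$ with $N_0\le N<N_1(\varepsilon)$, since for each of them $\mathcal L_N[h]$ is bounded uniformly in $x$.

Lemma 2 now gives, for all $N\ge N_0$,
$$|\Phi(x)-S_N(x)|\le C|x|^{-N}\max_{0\le j<L_1}\frac{|a_{N+j}|}{(\rho+|x|)^j}\le C\max_{0\le j<L_1}|a_{N+j}x^{-N-j}|.$$
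For $N<N_0$, write $\Phi-S_N=(\Phi-S_{N_0})+\sum_{N\le n<N_0}a_nx^{-n}$. The theorem follows with $L=L_1+N_0$, which does not depend on $\varepsilon$. ∎

## 6. Proof of Theorem C

We use van der Waerden's method for a pole near a saddle [vW].

Write $\psi_N(s)=\zeta(s)^2$, where $\zeta$ is holomorphic in $s$ and $\epsilon$, and $\zeta'(0)\to\sqrt{k/2}$. Choose $\delta_0\le\delta/2$ so small that, for large $N$,
$$\big|\zeta'(s)/\sqrt{k/2}-1\big|<\tfrac1{10}\qquad(|s|\le5\delta_0).$$
In particular $\zeta$ is univalent on this disc. Put $\xi=\log(x/t_q(N))$, so that $|\xi|\le2\delta_0$. Then
$$\sigma_q=-i\sqrt N\,\zeta(\xi),\qquad u_q(x)=e^{W_q(N)}x^{-N}e^{\sigma_q^2}g_q(x).\tag{13}$$

Put the cut in $V_d$ at the angle $d+2\delta$, so that $\Phi(x)=\varphi_d^-(x)$. By (6), (7) and (11) with $J=0$, everything except the modes in $\mathcal Q_d$ contributes $O(E(N)|x|^{-N})$.

Fix $q\in\mathcal Q_d$, and suppose first that $\operatorname{Im}\xi<0$. Rotating the cut onto the saddle ray crosses no pole. Up to the negligible arc, the contribution of $q$ is
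$$\frac{e^{W_q(N)}x^{-N}}{2\pi i}\int e^{-N\psi_N(s)}\frac{g_q(t_qe^s)}{1-e^{s-\xi}}\,ds.$$
By (9), the part with $|s|\ge3\delta_0$ is exponentially small compared with $E_q(N)|x|^{-N}$. On the rest, write
$$\frac{g_q(t_qe^s)}{1-e^{s-\xi}}=\frac{g_q(x)\,\zeta'(s)}{\zeta(\xi)-\zeta(s)}+\omega(s).$$
The poles at $s=\xi$ cancel, so $\omega$ is holomorphic for $|s|\le4\delta_0$. It is $O(N^{b_q/k}(\log N)^{m_q})$ on the boundary circle, and hence inside. Its contribution is therefore $O(E_q(N)|x|^{-N})$.

In the polar term take $\zeta$ as the variable. Extend the path to $\pm\infty$ by horizontal half-lines, which again costs an exponentially small error. The point $\zeta(\xi)$ lies below the path. For $\operatorname{Im}Z<0$ we have the standard formula
$$\frac1{2\pi i}\int_{\mathbb R}\frac{e^{-s^2}}{Z-s}\,ds=\tfrac12e^{-Z^2}\operatorname{erfc}(iZ).$$
By deformation and analytic continuation it applies to our path, with $Z=\sqrt N\zeta(\xi)=i\sigma_q$. By (13), the polar term contributes $\frac12\operatorname{erfc}(-\sigma_q)u_q(x)$, as claimed.

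If $\operatorname{Im}\xi>0$, the rotation adds the residue term $u_q(x)$. The point $\zeta(\xi)$ now lies above the path, so the polar term gives $(\frac12\operatorname{erfc}(-\sigma_q)-1)u_q(x)$. The total is the same. The case $\operatorname{Im}\xi=0$ follows by continuity. This proves (3).

### The optimal order

We have $(\log E)''=O(1/n)$. For leading $q$, (8) gives $(\log E)'(n)=\log|t_q(n)|+O(1/n)$. Also $N(r)\to\infty$, and comparing $N(r)$ with its two neighbours gives $(\log E)'(N(r))=\log r+O(1/N(r))$. So for $N=N(r)+O(1)$ and every leading $q$,
$$|t_q(N)|=r(1+O(1/N)),\qquad N\sim kAr^k,\qquad E(N)r^{-N}\asymp T(r)=e^{-(A+o(1))r^k}.\tag{14}$$

Since $(\log t_q)'\sim1/(kn)$, it follows that $t_q(N)=re^{i\theta_q(r)}(1+O(1/N))$. For the points in the last statement of Theorem C, we therefore have $\xi=i\Omega/(k\sqrt{Ar^k})+O(1/N)$. Then (13) gives $\sigma_q\to\Omega/\sqrt2$. ∎

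## 7. Proof of Theorem D

By (14), formula (3) applies at $x=re^{id}$. With $T_q=E_q(N)r^{-N}$, it and (13) give
$$\varphi_*-S_N=\sum_{q\in\mathcal Q_d}\Big(\frac{1+\operatorname{erf}\sigma_q}2-w_q\Big)u_q+O(T),\qquad|u_q|\le C\sqrt N\,T_q\,|e^{\sigma_q^2}|.\tag{15}$$

**(a)** Fix any leading mode $q_0$. By (14), $\xi=\operatorname{Re}v_{q_0}(N)-v_q(N)+O(1/N)$. So by (13),
$$\sigma_q=s_q(N)+O(N^{-1/2}),\qquad s_q(N)=-i\sqrt N\,\zeta(\operatorname{Re}v_{q_0}-v_q),$$
and $s_q$ is a convergent Puiseux series. There are two cases.

Suppose $s_q$ has a finite limit $s_\infty$. Put $w_q=\frac12(1+\operatorname{erf}s_\infty)$. The $q$-term in (15) is $O(\sqrt N\,T_q|\sigma_q-s_\infty|)$.

Suppose $|s_q|\to\infty$. Put $w_q=1$ if $\operatorname{Re}s_q\ge0$ eventually. Otherwise $\operatorname{Re}s_q<0$ eventually, and we put $w_q=0$. We have $e^{\sigma^2}\operatorname{erfc}\sigma=O(1/|\sigma|)$ for $\operatorname{Re}\sigma\ge-1$. So the $q$-term is $O(\sqrt N\,T_q/|\sigma_q|)$.

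In both cases the term is $O(N^{1/2-c}T_q)$ for some $c>0$. Since $N\asymp r^k$, this proves (a). It also shows that non-leading modes contribute $o(T)$.

**(b)** Let $q\in\mathcal Q_d$ be leading, and take $q_0=q$. Then $\xi=-i\vartheta+O(1/N)$, where $\vartheta=\operatorname{Im}v_q(N)$.

If $q$ is real on the ray, then $\vartheta=0$ and $\sigma_q=O(N^{-1/2})$. So $w_q=\frac12$, and the $q$-term is $O(T)$.

Otherwise let $\kappa$ be the largest exponent with $\operatorname{Im}c_\kappa\ne0$. The imaginary part of the saddle equation gives $k^2Ar^k\vartheta\sim-\kappa(\operatorname{Im}c_\kappa)r^\kappa$. Therefore
$$\sigma_q\sim\frac{\kappa\operatorname{Im}c_\kappa}{k\sqrt{2A}}\,r^{\kappa-k/2}.\tag{16}$$
If $q(re^{id})=Ar^k+cr^{k/2}$, this gives $s_\infty=\operatorname{Im}c/\sqrt{8A}$. In that case $v_q$ and the $\epsilon_\kappa$ are power series in $N^{-1/2}$, so $s_q$ is a Laurent series in $N^{-1/2}$. Hence $\sigma_q-s_\infty=O(N^{-1/2})$, and the $q$-term is $O(T)$.

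**(c)** The function $v=-\sum w_qu_q$ solves $v'=Mv$, with $M$ as in (4). Put $y=y_d^-+v+h$. Then (1) becomes
$$h'=Mh+\mathcal N(v+h),\qquad\mathcal N(0)=0,\quad|\partial_u\mathcal N(u)|\le Cr^\ell(|\Delta_d|+|u|).$$

Let $\Psi\operatorname{diag}(e^{-q_j})$ be the fundamental matrix of $M$. Choose $A<A''<B<2A$, with $B$ different from the coefficient of $r^k$ in every $\operatorname{Re}q_j(re^{id})$. For large $r$, each function $\operatorname{Re}q_j(re^{id})-Br^k$ is then monotone, with derivative at least $cr^{k-1}$ in modulus.

We solve $h'=Mh+f$ on $r\ge r_0$ by variation of constants. Integrate the $j$-th component from $r_0$ if that function increases, and from $\infty$ if it decreases. This defines a linear operator $\mathcal K$ with
$$|f|\le e^{-Br^k}\quad\Longrightarrow\quad|\mathcal Kf|\le Cr^Ce^{-Br^k},$$
where $C$ does not depend on the large number $r_0$.

Consider the unit ball of continuous functions for the norm $\sup_{r\ge r_0}e^{A''r^k}|h|$. On it, both $|v+h|$ and $|\partial_u\mathcal N(v+h)|$ are at most $e^{-(A-o(1))r^k}$. So for large $r_0$ the map $h\mapsto\mathcal K\mathcal N(v+h)$ is a contraction of this ball into itself. Its fixed point gives a solution $y=\varphi_*+O(e^{-A''r^k})$. The last term is $o(T)$ by (14).

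**(d)** The equation has the form (1), with $\ell=k-1$, and has a unique formal power series solution. This series diverges. Otherwise $e^qy$ would be a single-valued primitive near infinity of $e^q/x$, whose integral over a large circle is $2\pi i$.

Each jump is a constant multiple of $e^{-q}$. So $A=1$ and $\mathcal D\subset\frac{2\pi}k\mathbb Z$. For every $d\in\mathcal D$ the coefficient $c_\kappa=e^{i(1+\kappa d)}$ is not real.

Let $d$ be the direction of a leading mode. All the $g_q$ are constants, so $E_q\asymp E$ and $|u_q|\asymp\sqrt N\,T|e^{\sigma_q^2}|$. Every solution on the ray has the form $y_d^--wu_q$, and its error is given by (15) with $w_q=w$. Now use (16).

- Let $\kappa<k/2$. Then $\sigma_q\to0$. The error is $\asymp r^\kappa T$ for $w=\frac12$, and $\asymp r^{k/2}T$ for other $w$.
- Let $\kappa>k/2$. Then $\sigma_q=\pm|\sigma_q|(1+o(1))$ with $|\sigma_q|\to\infty$. Recall that $\operatorname{erfc}\sigma\sim e^{-\sigma^2}/(\sqrt\pi\sigma)$ near the positive axis. For the one appropriate $w\in\{0,1\}$, the error is $\asymp\sqrt N\,T/|\sigma_q|\asymp r^{k-\kappa}T$. For other $w$ it is $\asymp|u_q|$, which is larger.
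- Let $\kappa=k/2$. By (b), the error is $O(T)$ for a weight different from $\frac12$. For every other $w$, including the balanced weight $\frac12$, it is $\asymp r^{k/2}T$. ∎

## 8. Proof of Corollary E

Here the matrix (4) has an expansion $M\sim-\Lambda+M_1/x+\cdots$. The system splits formally into blocks, one for each eigenvalue $\lambda$ of $\Lambda$ [Wa, §11].

If $\lambda$ is semisimple, its block is $-\lambda I+O(1/x)$, and its only exponent is $\lambda x$. A block of size two has ramification at most two, so its exponents have the form $\lambda x+c\sqrt x$. Thus $k=1$, and Theorem D(b),(c) proves (i) on the rays in $\mathcal D$. On the other rays, (i) follows from Theorems A and B and (14).

Now let $\Lambda$ be diagonalizable. Each $d\in\mathcal D$ has exactly one mode, $q=\lambda x$ with $\lambda=Ae^{-id}$. Its weight is $\frac12$, and $t_q(n)=n/\lambda$. By (14), $N(r)=Ar+O(1)$. By (2), $\varphi_*=\frac12(y_d^++y_d^-)+o(T)$. It remains to show that $|a_n|\asymp E(n)$.

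The expansion of $g_q$ satisfies $g'=(\lambda-\Lambda+M_1/x+\cdots)g$. Use the notation of (10). The coefficient of $x^{b_q+i\tau}(\log x)^{m_q}$ in this equation gives $\Lambda g_{q,\tau}=\lambda g_{q,\tau}$. Next take the coefficient of $x^{b_q+i\tau-1}(\log x)^{m_q}$, and apply the spectral projection $\pi_\lambda$ of $\Lambda$. This gives
$$\pi_\lambda M_1g_{q,\tau}=(b_q+i\tau)g_{q,\tau}.$$
So for fixed $q$ the $g_{q,\tau}$ are eigenvectors of $\pi_\lambda M_1$ with distinct eigenvalues. For different modes they lie in different eigenspaces of $\Lambda$. The vectors in (12) are therefore linearly independent, and $|a_n|/E(n)$ is bounded below for large $n$. ∎

**Example.** The resonant equation of [CK, Appendix 2] is
$$y''+2y'+(1+m^2/x)y=1/x,\qquad m\in\mathbb R\setminus\{0\}.$$
As a system it has a Jordan block of size two, and its exponents are $x\mp2im\sqrt x$. At $x=re^{i\Omega/\sqrt r}$, Theorem C gives the transition functions $\frac12+\frac12\operatorname{erf}((\Omega\mp m)/\sqrt2)$. This justifies the shifted transitions found heuristically in [CK]. By Theorem D, least-term accuracy on the positive axis is attained with the weights $\frac12\mp\frac12\operatorname{erf}(m/\sqrt2)$.

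## 9. Differentially algebraic series

We recall the standard reduction that puts these series in our setting. Let $z=1/x$ and $D=z\,d/dz$. Suppose a divergent $\hat\varphi\in z\mathbb C[[z]]$ satisfies a nontrivial polynomial equation $H(z,\hat\varphi,\dots,D^\nu\hat\varphi)=0$.

Choose $H(z,Y_0,\dots,Y_\nu)$ of least order, and then of least degree in $Y_\nu$. Algebraic series converge, so $\nu\ge1$. By minimality, $\partial H/\partial Y_\nu$ evaluated on $\hat\varphi$ is nonzero. Let $v$ be its valuation.

Let $p$ be the Taylor polynomial of $\hat\varphi$ to order $n>2v$. Substitute
$$Y_j=D^jp+z^ny_j\quad(j<\nu),\qquad Y_\nu=D^\nu p+z^{n-v}u.$$
The formal values of $y_j$ and $u$ vanish at $z=0$. By Taylor's formula, $z^{-n}H$ is holomorphic in $(z,y,u)$, vanishes at the origin, and has nonzero $u$-derivative there. The implicit function theorem gives a holomorphic $u=u(z,y)$. Then
$$Dy_j=y_{j+1}-ny_j\quad(j<\nu-1),\qquad Dy_{\nu-1}=z^{-v}u(z,y)-ny_{\nu-1}$$
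is a system of the form (1), and $\hat\varphi=p(z)+z^n\hat y_0$.

So Theorems A, B, C and D(a),(b) hold for every divergent differentially algebraic series. In particular, by Lemma 2, such a series has bounded gaps. Divergence cannot be dropped from Theorem A: Jacobi's series $\sum_{n\ge1}z^{n^2}$ is differentially algebraic and has unbounded gaps.

## References

- [Be] M. V. Berry, Uniform asymptotic smoothing of Stokes's discontinuities, *Proc. R. Soc. Lond. A* 422 (1989), 7–21.
- [Br] B. L. J. Braaksma, Multisummability of formal power series solutions of nonlinear meromorphic differential equations, *Ann. Inst. Fourier* 42 (1992), 517–540.
- [BIS] B. L. J. Braaksma, G. K. Immink, Y. Sibuya, The Stokes phenomenon in exact asymptotics, *Pacific J. Math.* 187 (1999).
- [CK] O. Costin, M. D. Kruskal, On optimal truncation of divergent series solutions of nonlinear differential systems; Berry smoothing, *Proc. R. Soc. Lond. A* 455 (1999); arXiv:math/0608410.
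- [HKNO] C. J. Howls, J. R. King, G. Nemes, A. B. Olde Daalhuis, Smoothing of the higher-order Stokes phenomenon, arXiv:2410.04894.
- [MR] B. Malgrange, J.-P. Ramis, Fonctions multisommables, *Ann. Inst. Fourier* 42 (1992), 353–368.
- [MW] B. T. M. Murphy, A. D. Wood, Hyperasymptotic solutions of second order ordinary differential equations with a singularity of arbitrary integer rank, *Methods Appl. Anal.* 4 (1997).
- [Ne] G. Nemes, Dingle's final main rule, Berry's transition, and Howls' conjecture, arXiv:2205.07163.
- [O1] A. B. Olde Daalhuis, Hyperasymptotic solutions of higher order linear differential equations with a singularity of rank one, *Proc. R. Soc. Lond. A* 454 (1998).
- [O2] A. B. Olde Daalhuis, Hyperasymptotics for nonlinear ODEs I, II, *Proc. R. Soc. A* 461 (2005).
- [OO] A. B. Olde Daalhuis, F. W. J. Olver, Exponentially improved asymptotic solutions of ordinary differential equations II, *Proc. R. Soc. Lond. A* 445 (1994), 39–56.
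- [RS] J.-P. Ramis, Y. Sibuya, A new proof of multisummability of formal solutions of non linear meromorphic differential equations, *Ann. Inst. Fourier* 44 (1994), 811–848.
- [TC] P. H. Trinh, S. J. Chapman, Exponential asymptotics and problems with coalescing singularities, arXiv:1403.7182.
- [Ti] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Oxford, 1939.
- [vW] B. L. van der Waerden, On the method of saddle points, *Appl. Sci. Res. B* 2 (1951), 33–45.
- [Wa] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, 1965.
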